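\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{Limit sets of Teichm\"uller rays in the Bers compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bers compactification of the universal Teichm\"uller space is the class of normalized univalent functions outside the unit disk. We show that a Teichm\"uller ray need not converge in it: the ray of $i\,dz^2/(1-z)$ accumulates on a circle. For every integrable holomorphic quadratic differential that extends meromorphically across the unit circle, the limit set of the ray is a locally injective image of a torus. The dimension of the torus is computed from the vertical trajectories and can be arbitrarily large. Divergent rays also exist for all Fuchsian groups of the second kind and for some of the first kind.
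\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be the compact space of univalent functions $f(z)=z+O(1/z)$ on the exterior of the unit disk $\D$, with the topology of locally uniform convergence. The functions that have a quasiconformal extension form the {\it universal} Teichm\"uller space $T(\D)$. The Schwarzian derivative identifies $\Sigma$ with the weak* closure of the Bers embedding of $T(\D)$. For a Fuchsian group $\Gamma$, we call the closure of $T(\Gamma)\subset T(\D)$ in $\Sigma$ the {\it Bers compactification} of $T(\Gamma)$. If $\D/\Gamma$ has finite area, this is the compactification introduced in \cite{Ber}.

Let $\varphi\neq0$ be a $\Gamma$-invariant holomorphic quadratic differential on $\D$ that is integrable on $\D/\Gamma$. For $K\geq1$, let $f_K(z)=z+O(1/z)$ be the quasiconformal homeomorphism of $\C$ whose Beltrami coefficient is
\begin{equation}\label{eq:mu}
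\frac{K-1}{K+1}\,\frac{|\varphi|}{\varphi}
\end{equation}
in $\D$ and zero outside $\D$. The path $K\mapsto f_K\in\Sigma$ is the {\it Teichm\"uller ray} of $\varphi$. This paper is about the question whether every Teichm\"uller ray has an endpoint in the Bers compactification.

By Fatou's theorem, the ray of $e^{i\theta}\varphi$ has an endpoint for almost every $\theta$. For surfaces of finite type such endpoints were studied by Abikoff \cite{Abi}, and Masur \cite{Mas1} proved that Jenkins--Strebel rays converge. More is known for Thurston's compactification. On closed surfaces, uniquely ergodic rays converge there (Masur \cite{Mas2}), while other rays may diverge (Lenzhen \cite{Len}; see also \cite{LLR}, \cite{CMW}). In $T(\D)$, Hakobyan and \v Sari\'c \cite{HS} showed that the ray of any integrable differential has a weak* limit on Thurston's boundary. Dong and Hakobyan \cite{DH} showed that this can fail without integrability.

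We know of no earlier example of a Teichm\"uller ray that diverges in a Bers compactification. It turns out that very simple rays do (cf. \S\ref{sec:examples}).

\vskip .2 cm
\noindent{\bf Theorem 1.} {\it The limit set in $\Sigma$ of the Teichm\"uller ray of
$$
\varphi=\frac{i\,dz^2}{1-z}
$$
is homeomorphic to a circle. More precisely, there is an embedding $F:\R/\Z\to\Sigma$ such that
$$
f_K-F\Big(\frac{\log\log K}{\log 3}\Big)\to0\qquad\text{as }K\to\infty.
$$
If $c\notin i\R$, then the ray of $c\,dz^2/(1-z)$ converges.}
\vskip .2 cm

The number $3$ comes from the following invariant. Suppose that $\varphi$ is integrable on $\D$ and meromorphic near $\overline\D$, and that $\varphi\,dz^2$ is not real along the unit circle. For each $p\in\partial\D$ there are exponents $\alpha^{\pm}(p)>0$ with
$$
\Big|\,\mathrm{Re}\int_p^{pe^{\pm is}}\sqrt{\varphi}\,dz\Big|\asymp s^{\alpha^\pm(p)}\qquad\text{as }s\to0^+ .
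$$
Call two points of $\partial\D$ equivalent if a finite chain of vertical trajectories joins them. The {\it multiplier} of an equivalence class $\{p_1,\dots,p_m\}$ is
\begin{equation}\label{eq:mult}
\lambda=\prod_{j=1}^m\frac{\alpha^+(p_j)}{\alpha^-(p_j)}.
\end{equation}
Only finitely many classes have a multiplier different from $1$. Let $\lambda_1,\dots,\lambda_N$ be their multipliers, and put
\begin{equation}\label{eq:phase}
\Theta(K)=\Big(\frac{\log\log K}{\log\lambda_1},\dots,\frac{\log\log K}{\log\lambda_N}\Big)\in\R^N/\Z^N .
\end{equation}
The accumulation set $\T$ of $\Theta(K)$ as $K\to\infty$ is a torus that contains every $\Theta(K)$. Its dimension is the dimension of the $\mathbb Q$-span of the numbers $1/\log\lambda_j$. Our main result is the following (cf. Theorems \ref{thm:A} and \ref{thm:B}, and \S\ref{sec:examples}).

\vskip .2 cm
\noindent{\bf Theorem 2.} {\it Let $\varphi\neq 0$ be an integrable holomorphic quadratic differential on $\D$ that is meromorphic near $\overline\D$. If $\varphi\,dz^2$ is real along $\partial\D$, then its ray converges in $\Sigma$. Otherwise there is a continuous, locally injective map $F:\T\to\Sigma$ such that
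$$
f_K-F(\Theta(K))\to0\qquad\text{as }K\to\infty .
$$
Hence the limit set is $F(\T)$, and the ray converges if and only if all multipliers are equal to $1$. Limit sets of arbitrarily large dimension occur for rational $\varphi$.}
\vskip .2 cm

\noindent{\bf Remark 1.} Every limit of $f_K$ welds the two endpoints of each regular vertical trajectory. A class with $\lambda\neq1$ leaves a hole in the welded surface instead of a puncture. This kind of failure of conformal welding goes back to Oikawa \cite{Oik}. We show that the limit fills the hole with finitely many disks, and that the gluing of these disks rotates as $\log\log K$ increases. A rotating phase also prevents certain stretching rays of cubic polynomials from landing (cf. Komori--Nakane \cite{KN}).
\vskip .2 cm

Divergence is not restricted to the trivial group (cf. \S\ref{sec:groups}).

\vskip .2 cm
\noindent{\bf Theorem 3.} {\it For every Fuchsian group $\Gamma$ of the second kind, and for some Fuchsian groups of the first kind, there is a Teichm\"uller ray in $T(\Gamma)$ that has no limit in the Bers compactification.}
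\vskip .2 cm

\noindent{\bf Remark 2.} The groups of the first kind in Theorem 3 are infinitely generated. We make no claim about finite dimensional Teichm\"uller spaces.
\vskip .2 cm

The same question makes sense when $\D$ is replaced by another domain $\Omega$. For $\varphi=dz^2$, the map $f_K$ straightens a constant field of ellipses on $\Omega$. Ch\'eritat \cite{Che1} asked what happens as $K\to\infty$ when $\Omega$ is a square, and described the limit by means of a Schwarz--Christoffel formula (see also \cite{Che2}). For other shapes we obtain

\vskip .2 cm
\noindent{\bf Theorem 4.} {\it Let $f_K(z)=z+O(1/z)$ have Beltrami coefficient $(K-1)/(K+1)$ in a bounded Jordan domain $\Omega$ and zero elsewhere. If $\Omega$ is a polygon, or if $\partial\Omega$ is an analytic curve, then $f_K$ converges outside $\overline\Omega$ as $K\to\infty$. If $\Omega=\{|z|<1,\ \mathrm{Im}\,z>0\}$, then the set of limits is homeomorphic to a circle.}
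\vskip .2 cm

Section \ref{sec:traj} describes the vertical trajectories in a setting that covers Theorems 2 and 4. In \S\ref{sec:asym} we use length-area estimates to show that the boundary values of $f_K$, viewed on a logarithmic scale, are almost invariant under a piecewise linear map. In \S\ref{sec:limit} we construct the limiting surfaces from this map and find the limit sets. Vertical boundary arcs are treated in \S\ref{sec:polygons}, the examples in \S\ref{sec:examples}, and Fuchsian groups in \S\ref{sec:groups}.

\section{Vertical trajectories and multipliers}\label{sec:traj}

Let $\Omega$ be a bounded Jordan domain whose boundary is a finite union of closed regular analytic arcs, with interior angles in $(0,2\pi)$. Put $\Omega^*=\widehat\C\setminus\overline\Omega$. Let $\varphi\neq0$ be meromorphic near $\overline\Omega$, and holomorphic and integrable in $\Omega$. Let $f_K(z)=z+O(1/z)$ have the Beltrami coefficient (\ref{eq:mu}) in $\Omega$ and zero elsewhere. If $w=x+iy=\int\sqrt\varphi\,dz$ is a natural parameter in $\Omega$, then $f_K$ is a conformal function of
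$$
W=Kx+iy .
$$

Constants, including those implied by $O(\cdot)$ and $\asymp$, never depend on $K$. By Koebe's theorem the maps $f_K$ are uniformly bounded on bounded sets. So for a fixed disk $B\supset\overline\Omega$,
\begin{equation}\label{eq:area}
\sup_B|f_K|+\mathrm{Area}\,f_K(B)\leq C .
\end{equation}
By a {\it limit} we mean a locally uniform limit of $f_{K_n}$ on $\Omega^*$, where $K_n\to\infty$. Every sequence $K_n\to\infty$ has a subsequence along which a limit exists, and every limit is univalent.

Let $p\in\partial\Omega$, let $n\geq-1$ be the order of $\varphi$ at $p$, and put $\beta=1+n/2$. Near $p$ we always use a natural parameter vanishing at $p$. It has the form $w=(z-p)^\beta e(z)$, with $e$ holomorphic and $e(p)\neq0$. The {\it positive side} at $p$ is the boundary arc that follows $p$ counterclockwise, and the {\it negative side} is the one that precedes it. Parametrize a side by $s=|z-p|$. Then $s^{-\beta}w$ is analytic in $s$ at $0$. Hence either $x\equiv0$, and the side is {\it vertical}, or
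\begin{equation}\label{eq:alpha}
x=s^{\alpha}a(s),\qquad a\text{ analytic},\quad a(0)\neq0,\quad\alpha\geq\beta .
\end{equation}
The side is {\it transverse} if $\alpha=\beta$. We write $\alpha^\pm$ for the exponents of the two sides.

\begin{definition}
A boundary point with no vertical side is {\it balanced} if $\alpha^+=\alpha^-$, a {\it sink} if $\alpha^+>\alpha^-=\beta$, and a {\it source} if $\alpha^->\alpha^+=\beta$. We consider two conditions on $(\Omega,\varphi)$.
\begin{itemize}
\item[(A)] Every boundary point is balanced, a sink or a source.
\item[(B)] At every boundary point there is a conformal coordinate $z$ in which $\Omega$ is a straight sector with vertex $0$ and $w$ is a constant multiple of $z^\beta$.
\end{itemize}
\end{definition}

A polygon with $\varphi=dz^2$ satisfies (B).

\begin{lemma}\label{lem:AB}
Let $\partial\Omega$ be an analytic curve. If $\varphi\,dz^2$ is real along $\partial\Omega$, then {\rm(B)} holds. Otherwise {\rm(A)} holds, and the points where $\varphi$ has even order are balanced.
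\end{lemma}

\begin{proof}
Take a conformal coordinate $z$ at $p$ in which $\Omega$ is the upper half-plane, and write $w=z^\beta e(z)$. In the first case $e/e(0)$ is real on $\R$, and $z\,(e(z)/e(0))^{1/\beta}$ is the required coordinate.

In the second case no side is vertical, by analytic continuation along $\partial\Omega$. If $n$ is even, then $x$ is analytic on $\R$ near $0$, so $\alpha^+=\alpha^-$. If $n$ is odd, then $x(s)=s^\beta\,\mathrm{Re}\,e(s)$ and $x(-s)=\pm s^\beta\,\mathrm{Im}\,e(-s)$ for $s>0$. Since $e(0)\neq0$, at least one side is transverse.
\end{proof}

Call a point of $\overline\Omega$ {\it special} if it is a zero or a pole of $\varphi$, an endpoint of one of the analytic boundary arcs, or a boundary point with a side that is neither vertical nor transverse. There are finitely many special points. Let $Z$ be the closure of the union of the special points, the vertical boundary arcs, and the vertical trajectories that end at special points.

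Since $\varphi$ is integrable, a vertical trajectory converges in each direction to a zero or to a point of $\partial\Omega$ (cf. \cite[\S19]{Str}). By the Gauss--Bonnet formula, no Jordan curve in $\overline\Omega$ is a finite union of vertical arcs. Thus $Z$ is a finite union of finite trees whose extremities lie on $\partial\Omega$. Some of the trees may be single points.

Each vertical trajectory in $\Omega\setminus Z$ meets $\partial\Omega$ transversally at both ends. Exchanging the ends defines an analytic, orientation reversing involution $\iota$ of $\partial\Omega\setminus Z$ that preserves $|dx|$. The trajectories close to $Z$ follow paths in $Z$, so the $\varphi$-lengths of all vertical trajectories are bounded.

Let $G$ be a component of $Z$ that contains no boundary arc. The points $p_1,\dots,p_m$ of $G\cap\partial\Omega$, in counterclockwise order, form a {\it cycle}. We extend the indices periodically and write $\alpha_j^\pm,\beta_j$ for the exponents at $p_j$. Every vertical arc issuing from a point of $G$ lies in $G$. Hence the trajectories that start just after $p_j$ follow the path in $G$ from $p_j$ to $p_{j+1}$. In other words,
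\begin{equation}\label{eq:pair}
\iota\text{ maps the positive side at }p_j\text{ to the negative side at }p_{j+1}\text{ and preserves }|x| .
\end{equation}
The multiplier $\lambda$ of the cycle is defined by (\ref{eq:mult}). Define $c_j>0$, for $j\in\Z$, by
$$
c_1=1,\qquad c_{j+1}=c_j\,\alpha_j^+/\alpha^-_{j+1}.
$$
Then $c_{j+m}=\lambda c_j$. For $\Omega=\D$ the cycles are equivalence classes in the sense of the introduction, and all other classes have multiplier $1$.

\section{The asymptotics of the boundary values}\label{sec:asym}

We start with the classical length-area estimate for the vertical trajectories.

\begin{lemma}\label{lem:vertical}
$\displaystyle\int_{\partial\Omega\setminus Z}|f_K\circ\iota-f_K|^2\,|dx|\leq C/K$.
\end{lemma}

\begin{proof}
The vertical trajectories have bounded lengths. By the Cauchy--Schwarz inequality the integral is at most $C\iint_\Omega|\partial_yf_K|^2\,dx\,dy$. The Jacobian of $f_K$ with respect to $(x,y)$ is $K|\partial_yf_K|^2$, so (\ref{eq:area}) applies.
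\end{proof}

For the rest of this section assume (A), fix a cycle, and put $L=\log K$. The coordinate
$$
t+iv=-\log(z-p_j)
$$
maps the sector of $\Omega^*$ at $p_j$ onto a curvilinear half-strip $t>t_0$. The lower edge is the positive side and the upper edge is the negative side. Both edges tend exponentially fast to horizontal lines. Fix a line $v=v_j$ strictly between these two. Let $u_{K,j}(t)$ be the values of $f_K$ on this line, and let $u^\pm_{K,j}(t)$ be its values on the two sides. We enlarge $t_0$ whenever convenient. Then
\begin{equation}\label{eq:mid}
\int_{t_0}^\infty\Big(|u_{K,j}'|^2+|u^\pm_{K,j}-u_{K,j}|^2\Big)\,dt\leq C .
\end{equation}
Indeed, both terms are controlled by (\ref{eq:area}). For the first we use the mean value inequality on disks of fixed radius, and for the second the Cauchy--Schwarz inequality on the segments $t=\mathrm{const}$. The first term also gives, for each $a>0$,
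\begin{equation}\label{eq:shift}
\int_{t_0+a}^\infty\ \sup_{|h|\leq a}|u_{K,j}(t+h)-u_{K,j}(t)|^2\,dt\leq C_a .
\end{equation}
So in $L^2$ estimates we may pass from a side to the middle line, and change $t$ by $O(1)$, at a bounded cost. The same estimates hold for any limit $f$ in place of $f_K$.

Let $M=(\Z/m\Z)\times(0,\infty)$ and
$$
V_K(j,t)=u_{K,j}(Lt),
$$
with $V_K(j,t)=0$ if $Lt\leq t_0$. These functions are uniformly bounded on $M$. Put $r_j^\pm(t)=\min(\alpha_j^\pm t-1,\ \beta_jt)$. Define a piecewise linear bijection $\tau:M\to M$ by
$$
\tau(j,t)=\begin{cases}(j+1,\ \alpha_j^+t/\alpha_{j+1}^-)&\text{if }\alpha_j^+t\leq1,\\[2pt]
\big(j,\ (r_j^-)^{-1}(r_j^+(t))\big)&\text{if }\alpha_j^+t>1.\end{cases}
$$
The second branch is the identity at a balanced point. At a sink it is
\begin{equation}\label{eq:sink}
t\mapsto\min(\alpha_j^+t/\beta_j,\ t+1/\beta_j).
\end{equation}
At a source its inverse is given by (\ref{eq:sink}) with $\alpha_j^-$ in place of $\alpha_j^+$.

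\begin{proposition}\label{prop:tau}
We have
\begin{equation}\label{eq:step}
\int_{t_0}^{L/\alpha_j^+}\big|u_{K,j}(t)-u_{K,j+1}(\alpha_j^+t/\alpha^-_{j+1})\big|^2\,dt\leq C .
\end{equation}
Moreover, every weak* limit $V\in L^\infty(M)$ of $V_K$ as $K\to\infty$ satisfies $V\circ\tau=V$.
\end{proposition}

\begin{proof}
On a side with exponent $\alpha$, the function $\xi=-\log|x|$ satisfies $\xi=\alpha t+O(1)$ and $d\xi/dt\to\alpha$, by (\ref{eq:alpha}). Where $\xi\leq L+O(1)$ we have $d\xi=|dx|/|x|\leq CK|dx|$. Hence (\ref{eq:step}) follows from Lemma \ref{lem:vertical} together with (\ref{eq:pair}), (\ref{eq:mid}) and (\ref{eq:shift}).

To treat the second branch of $\tau$ we use the circles $|W|=e^{-r}$ around $p_j$. On a side, $|x|$ has the form (\ref{eq:alpha}), and so does $|y|$ unless it vanishes identically. The logarithmic derivative of $|W|=(K^2x^2+y^2)^{1/2}$ is a convex combination of those of $|x|$ and $|y|$. Also $|W|\asymp K|x|+|w|$. So on the two sides the function $r=-\log|W|$ satisfies
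\begin{equation}\label{eq:r}
dr/dt\asymp1,\qquad r=L\,r_j^\pm(t/L)+O(1).
\end{equation}

The map $W$ embeds a fixed small sector of $\Omega$ at $p_j$ in the Riemann surface of the logarithm, with argument bounded independently of $K$. On the outer arc of the sector $|W|\geq|w|>e^{-r_0}$ for some constant $r_0$. For $r\geq r_0$ the circle $|W|=e^{-r}$ meets each side exactly once, at points $z^\pm(r)$, and the arc between these points lies in the sector. The Cauchy--Schwarz inequality on these arcs and (\ref{eq:area}) give
$$
\int_{r_0}^\infty|f_K(z^+(r))-f_K(z^-(r))|^2\,dr\leq C .
$$
Apply (\ref{eq:r}), (\ref{eq:mid}) and (\ref{eq:shift}), and rescale by $L$. Together with (\ref{eq:step}) and the boundedness of $V_K$, this gives
$$
\int_M|V_K\circ\tau-V_K|^2\,dt\leq C/L .
$$
Composition with $\tau$ is weak* continuous, so $V\circ\tau=V$.
\end{proof}

\section{The limit sets of Teichm\"uller rays}\label{sec:limit}

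Let $Y_0$ be the Riemann surface obtained from $\Omega^*\cup(\partial\Omega\setminus Z)$ by identifying points with the analytic involution $\iota$.

\begin{lemma}\label{lem:weld}
Every limit $f$ extends holomorphically to $Y_0\setminus\{\infty\}$. Away from $\infty$ it is bounded and has finite Dirichlet integral.
\end{lemma}

\begin{proof}
By (\ref{eq:area}), $f_{K_n}\to f$ weakly in $W^{1,2}$ on the Lipschitz domain $\Omega^*\cap B$. So the traces converge in $L^2(\partial\Omega)$. By Lemma \ref{lem:vertical} the trace of $f$ is $\iota$-invariant. Therefore $f\in W^{1,2}_{loc}(Y_0\setminus\{\infty\})$, and Weyl's lemma applies.
\end{proof}

For the rest of this section assume (A). By (\ref{eq:pair}), the sectors of $\Omega^*$ at the points of a cycle are glued into an annular end of $Y_0$. These are all the ends of $Y_0$.

\begin{lemma}\label{lem:end}
If $\lambda=1$, then the end is a puncture. If $\lambda\neq1$, then there is a quasiconformal coordinate $\omega$ that maps the end onto a one-sided neighborhood of the circle $(0,\infty)/\lambda^{\Z}$ in $\C^*/\lambda^\Z$. The neighborhood lies above the circle if $\lambda>1$ and below it if $\lambda<1$.

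For $\lambda\neq1$ and a limit $f$, let $h_f$ be the trace of $f$ on the circle, viewed as a function on $(0,\infty)$. Then $h_f$ is not constant on any interval. If $u_j(t)$ denotes the values of $f$ on the line $v=v_j$, then
\begin{equation}\label{eq:trace}
u_j(c_j\,\cdot\,)\to h_f\quad\text{in }L^2_{loc}(0,\infty)\quad\text{as }c_j\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
In the half-strip at $p_j$, let $\vartheta$ be linear in $v$, equal to $0$ on the positive side and to $1$ on the negative side. Let $\xi^\pm(t)$ be the values of $-\log|x|$ on the two sides, and put
$$
\tilde t=(1-\vartheta)\,\xi^+(t)/\alpha_j^++\vartheta\,\xi^-(t)/\alpha_j^- .
$$
By (\ref{eq:alpha}), $\tilde t=t+O(1)$, and $(t,v)\mapsto(\tilde t,\vartheta)$ is bi-Lipschitz for large $t$.

The universal cover of the end is a chain of such half-strips indexed by $j\in\Z$. By (\ref{eq:pair}), the functions $\tilde t/c_j$ agree along the seams. So if $d_j-d_{j+1}=1/c_{j+1}$, then
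$$
\omega=(\tilde t+i\vartheta)/c_j+id_j
$$
is a quasiconformal embedding of the chain in $\C$.

If $\lambda=1$, the deck transformation is a vertical translation. The end is then quasiconformal to a half-infinite cylinder, so it is a puncture. If $\lambda>1$, take $d_j=\sum_{l>j}1/c_l$. If $\lambda<1$, take $d_j=-\sum_{l\leq j}1/c_l$. In both cases the deck transformation is $\omega\mapsto\omega/\lambda$, and the half-strips accumulate on $(0,\infty)$ from the stated side.

The restrictions of $f$ to the lines $\mathrm{Im}\,\omega=d_j$ converge to the trace $h_f$ in $L^2_{loc}$. By (\ref{eq:mid}) and (\ref{eq:shift}) they differ from $u_j(c_j\,\cdot\,)$ by $O(c_j^{-1/2})$ in $L^2_{loc}$. This proves (\ref{eq:trace}).

If $h_f$ were constant on an interval, we could extend $f$ across the interval by this constant. The result would be a quasiregular map that is constant on an open set, and hence constant. But $f$ is univalent.
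\end{proof}

Now take a sequence $K_n\to\infty$ such that $f_{K_n}\to f$ and $V_{K_n}\to V$ weak*. Put $L_n=\log K_n$. The next two lemmas identify $V$ for small $t$ and for large $t$.

\begin{lemma}\label{lem:small}
Let $\lambda\neq1$. Suppose that $L_n/\lambda^{l_n}\to\sigma\in(0,\infty)$ for some integers $l_n$. Then
$$
V(j,t)=h_f(\sigma t/c_j)\qquad\text{for a.e. }t<\delta,
$$
where $\delta>0$ depends only on the cycle.
\end{lemma}

\begin{proof}
Put $U_{n,i}(\omega)=u_{K_n,i}(c_i\omega)$, $i_n=j+ml_n$ and $\sigma_n=L_n/\lambda^{l_n}$. Then
$$
V_{K_n}(j,t)=U_{n,i_n}(\sigma_nt/c_j).
$$
Let $J$ be a compact subinterval of $(0,\sigma\delta/c_j)$. Fix an index $i_0$ with $c_{i_0}$ large. We have $c_i\asymp\lambda^{i/m}$. So if $\delta$ is small and $n$ is large, then $c_iJ\subset[t_0,L_n/\alpha_i^+]$ for all $i$ between $i_0$ and $i_n$. By (\ref{eq:step}),
$$
\|U_{n,i_n}-U_{n,i_0}\|_{L^2(J)}\leq C\sum_i c_i^{-1/2}\leq Cc_{i_0}^{-1/2},
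$$
where the sum is over these $i$. As $n\to\infty$, $U_{n,i_0}$ tends to $u_{i_0}(c_{i_0}\,\cdot\,)$ uniformly on $J$. Letting $c_{i_0}\to\infty$ and using (\ref{eq:trace}), we get $U_{n,i_n}\to h_f$ in $L^2(J)$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $p_j$ be a sink or a source. There is a bounded holomorphic function $g_j$ on $\D$, either injective or constant, such that for almost all large $t$
$$
V(j,t)=g_j(e^{-2\pi i\beta_jt})\ \text{ at a sink},\qquad V(j,t)=g_j(e^{2\pi i\beta_jt})\ \text{ at a source}.
$$
\end{lemma}

\begin{proof}
The two cases are exchanged by a reflection, so let $p_j=0$ be a sink and put $\beta=\beta_j$.

Consider first a model in which $\Omega$ is replaced by its tangent sector at $0$ and $\varphi$ by its leading term. In the model the positive side is vertical and the negative side is not. Thus $|W|=|w|$ on the positive side, and $|W|/|w|$ is a constant comparable to $K$ on the negative side. We uniformize the model as is done for the corner of a square in \cite{Che1}.

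Start with $\zeta=-\log z=t+iv$ in the exterior sector. Continue $\zeta$ downwards across the positive side as $-\beta^{-1}\log W+\mathrm{const}$, then across the negative side as $-\log z+\mathrm{const}$, and so on in both directions. This maps the universal cover of $\C^*$ onto $\C$, which appears as a stack of horizontal strips. The deck transformation is the translation by
$$
P=L/\beta+O(1)+ib,
$$
where the term $O(1)$ is real and $b\asymp1$ is the total height of two consecutive strips. So $\chi_K=\exp(-2\pi i\zeta/P)$ is a homeomorphism of $\C$ that solves the model Beltrami equation. On the first two strips $\mathrm{Im}\,\zeta=O(1)$ and $\mathrm{Re}\,\zeta=t+O(L)$, where $t=-\log|z|$. Hence
$$
\log|\chi_K(z)|=-2\pi\,\frac{bt+O(L)}{|P|^2}.
$$
It follows that there are constants $C_1,C_2$ such that the disk $\Delta_K=\{|\chi|<e^{-C_1/L}\}$ satisfies
$$
\chi_K(\{t>C_2L\})\subset\Delta_K\subset\chi_K(\{t>2L\}).
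$$

Return to $\Omega$ and $\varphi$. Let $A$ be a homeomorphism near $0$ that preserves $|z|$, is piecewise linear in $\arg z$, fixes the ray $v=v_j$, and takes the two sides to their tangent rays. Then $DA=I+O(|z|)$. So the Beltrami coefficient of $f_K\circ A^{-1}$ differs from the model coefficient by $O(|z|)$. For $t>2L$ this error is $O(K^{-2})$, while the model coefficient has modulus at most $1-1/K$. Therefore
$$
g_K=f_K\circ A^{-1}\circ\chi_K^{-1}
$$
is $(1+O(1/K))$-quasiconformal on $\Delta_K$. By (\ref{eq:area}) these maps and their Dirichlet integrals are uniformly bounded. A subsequence of $g_{K_n}$ converges locally uniformly in $\D$ to a holomorphic function $g_j$, which is injective or constant.

Let $J\subset(C_2,\infty)$ be a compact interval. For $t\in J$ we have
$$
V_K(j,t)=g_K\big(\rho_K(t)e^{i\psi_K(t)}\big),\qquad\rho_K(t)e^{i\psi_K(t)}=\exp\big(-2\pi i(Lt+iv_j)/P\big).
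$$
Here $\psi_K$ is affine, and $\rho_K\to1$ and $\psi_K(t)\to-2\pi\beta t$ uniformly on $J$. For fixed $\rho<1$ and large $K$, the Cauchy--Schwarz inequality along radii gives
$$
\int_J\big|V_K(j,t)-g_K(\rho e^{i\psi_K(t)})\big|^2\,dt\leq C_J\log(1/\rho).
$$
Let $K\to\infty$ along the subsequence, and then let $\rho\to1$.
\end{proof}

Let $\lambda_1,\dots,\lambda_N$ be the multipliers different from $1$, listed once for each cycle. Define $\Theta$ and $\T$ as in (\ref{eq:phase}).

\begin{proposition}\label{prop:unique}
Let $f$ and $\tilde f$ be limits along sequences $K_n$ and $\tilde K_n$. If $\Theta(K_n)$ and $\Theta(\tilde K_n)$ converge to the same point, then $f=\tilde f$.
\end{proposition}

\begin{proof}
We enlarge $Y_0$ to a surface $Y$ to which both functions extend. Fix a cycle with $\lambda\neq1$. By hypothesis, Lemma \ref{lem:small} applies to both sequences with the same $\sigma$, after passing to subsequences.

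We first describe the orbits of $\tau$. Remove from $M$ the half-lines $\{j\}\times(1/\alpha_j^+,\infty)$ at the balanced points, which consist of fixed points. Call the remaining set $M'$. We consider the following {\it ends} of $M'$. There is one end $t\to\infty$ for each sink or source $p_j$. There is also a single end $t\to0$, common to all $j$, which we call a source if $\lambda>1$ and a sink if $\lambda<1$.

Every forward orbit in $M'$ tends to a sink. Indeed, suppose that $\alpha_j^+t>1$. If $p_j$ is a sink, then the orbit tends to $\infty$ by (\ref{eq:sink}). If $p_j$ is a source, then the orbit reaches the set $\alpha_j^+t\leq1$ in finitely many steps. After a step by the first branch of $\tau$ we are at a point $(j,t)$ with $\alpha_j^-t\leq1$. If now $\alpha_j^+t>1$, then $p_j$ is a sink. The only other possibility is that the first branch is used forever. Then $t$ stays bounded and is multiplied by $\lambda$ every $m$ steps, so $\lambda<1$ and $t\to0$. In the same way, every backward orbit in $M'$ tends to a source.

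Near each end the space of orbits is a circle. At $t\to0$ we identify it with the border circle of Lemma \ref{lem:end} by $\omega=\sigma t/c_j$. At $t\to\infty$ it is $\R/\beta_j^{-1}\Z$. We regard this circle as the boundary of a disk $D_j$ with coordinate $e^{-2\pi i\beta_jt}$ at a sink and $e^{2\pi i\beta_jt}$ at a source, where $t$ is now complex. In the coordinates $\omega$ and $t$, the surface attached to a source lies above its circle, and the surface attached to a sink lies below its circle.

Following orbits gives a bijection from the union of the source circles to the union of the sink circles. Remove the finitely many orbits through break points of $\tau$, and at least one orbit through each circle. On the remaining arcs the bijection is increasing and affine. Glue the disks $D_j$ and the bordered end of $Y_0$ along these arcs. Doing this for every cycle with $\lambda\neq1$ produces a surface $Y$.

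At a point of a glued arc, an upper and a lower half-neighborhood fit together into a planar chart. In this chart the complex structures of the pieces are given by a Beltrami coefficient of norm less than $1$. By the measurable Riemann mapping theorem, $Y$ is a Riemann surface. Around each removed point, finitely many half-disks are glued cyclically by linear maps, so the corresponding end of $Y$ is a puncture. The ends with $\lambda=1$ are punctures by Lemma \ref{lem:end}. Thus $Y$ is a compact Riemann surface with finitely many points removed.

Extend $f$ to $D_j$ by $g_j$, which has finite Dirichlet integral. By Lemmas \ref{lem:small} and \ref{lem:large} and the identity $V\circ\tau=V$, the traces agree on the glued arcs. So the extension is of class $W^{1,2}_{loc}$ across these arcs, and hence it is holomorphic there. The same applies to $\tilde f$. Then $f-\tilde f$ is a bounded holomorphic function on $Y$ that vanishes at $\infty$. Hence it vanishes on $\Omega^*$.
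\end{proof}

\begin{theorem}\label{thm:A}
Assume {\rm(A)}. There is a continuous, locally injective map $F$ from $\T$ onto the set of limits such that $f_K-F(\Theta(K))\to0$ on $\Omega^*$. If every cycle with $\lambda\neq1$ consists of one point, then $F$ is injective.
\end{theorem}

\begin{proof}
By compactness and Proposition \ref{prop:unique}, for each $\theta\in\T$ there is a function $F(\theta)$ such that $f_{K_n}\to F(\theta)$ whenever $K_n\to\infty$ and $\Theta(K_n)\to\theta$. A diagonal argument shows that $F$ is continuous. Since $\T$ is compact, it follows that $f_K-F(\Theta(K))\to0$.

To prove local injectivity, fix a cycle with $\lambda\neq1$. Let $\sigma$ be $\lambda$ raised to a real lift of the corresponding coordinate of $\theta$, and let $f=F(\theta)$. In the preceding proof, each arc of the border circle is glued to some disk $D_j$. So there are an interval $(t_1,t_2)\subset(0,\infty)$ and real numbers $a\neq0$ and $b$, all independent of $\sigma$, such that
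\begin{equation}\label{eq:match}
h_f(\sigma t)=g(e^{i(at+b)})\qquad\text{for a.e. }t\in(t_1,t_2).
\end{equation}
Here $g$ is one of the functions $g_j$. It is not constant by Lemma \ref{lem:end}, so it is injective. Thus on $(\sigma t_1,\sigma t_2)$ the function $h_f$ is the boundary value of
$$
\omega\mapsto g(e^{i(a\omega/\sigma+b)}).
$$
This is a bounded holomorphic function in the half-plane $a\,\mathrm{Im}\,\omega>0$, and its group of periods is exactly $(2\pi\sigma/a)\Z$.

Suppose that also $f=F(\theta')$, with corresponding number $\sigma'$, and that $t_1/t_2<\sigma'/\sigma<t_2/t_1$. The two bounded holomorphic functions then have the same boundary values on an interval, so they coincide. Comparing their periods gives $\sigma=\sigma'$. This applies to every coordinate of $\theta$, so $F$ is locally injective.

Finally, let the cycle consist of one point, and put $\Lambda=\max(\lambda,1/\lambda)$. Then $\tau$ or $\tau^{-1}$ is the map $t\mapsto\min(\Lambda t,\,t+1/\beta)$ of $(0,\infty)$. Its break point is $t_1=1/(\beta(\Lambda-1))$. Since $V$ is invariant, the formula of Lemma \ref{lem:small} holds on $(0,\Lambda t_1)$, and that of Lemma \ref{lem:large} holds on $(t_1,\infty)$. So (\ref{eq:match}) holds with $t_2=\Lambda t_1$. The lifts can always be chosen so that $1\leq\sigma'/\sigma<\Lambda$. Hence $F(\theta)$ determines this coordinate of $\theta$.
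\end{proof}

\begin{remark}\label{rem:local}
The argument for a one-point cycle $\{p\}$ is local. It uses (\ref{eq:area}), the univalence of the limits, and the form of $\varphi$ near $p$. It does not use Proposition \ref{prop:unique}. Suppose therefore only that $\varphi$ is holomorphic in $\Omega$ and meromorphic near $p$, that $p$ is a sink or a source, and that $x\neq0$ in $\Omega$ near $p$. Then a limit along $K_n$ determines the limit of $\log\log K_n/\log\lambda$ modulo $1$. In particular, $f_K$ diverges.
\end{remark}

\section{The convergence for polygons}\label{sec:polygons}

A vertical boundary arc is not welded to another arc. Instead it bounds an additional piece of the limiting surface. The surface constructed below generalizes Ch\'eritat's model for the square \cite{Che1}.

\begin{theorem}\label{thm:B}
Assume {\rm(B)}. Then $f_K$ converges on $\Omega^*$ as $K\to\infty$.
\end{theorem}

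\begin{proof}
We construct a parabolic Riemann surface $Y\supset Y_0$ to which every limit extends, boundedly away from $\infty$. The difference of two limits is then a bounded holomorphic function on $Y$ that vanishes at $\infty$, so it is zero.

Near boundary points we use the coordinates in (B). Every side is vertical or transverse. A component of $Z$ with no boundary arc has multiplier $1$ and gives a puncture of $Y_0$, as in Lemma \ref{lem:end}.

Let $G$ be any other component of $Z$. Then $G\cap\partial\Omega$ consists of closed arcs and isolated points. Between two consecutive ones lies a component of $\Omega\setminus G$. In a natural parameter, its part near $G$ is a trapezoid
$$
0\leq x<\delta,\qquad ax\leq y\leq\ell+a'x,\qquad\text{with }\ell>0 .
$$
For each such $G$ we attach three kinds of pieces. Each piece comes with maps $e_K$ to the plane, which are defined on any given compact subset once $K$ is large.

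\begin{enumerate}
\item For each trapezoid take the half-strip $S=\{X+iy: X\geq0,\ 0\leq y\leq\ell\}$. Glue the left edges to one another and to the vertical arcs of $\partial\Omega^*$, just as the trapezoids are glued. Let $e_K(X+iy)$ be the point of the trapezoid with $x=X/K$ that divides its vertical segment in the ratio $y:(\ell-y)$.

\item For each isolated point $p$ take the infinite sector $E_p$ that extends the sector of $\Omega^*$ at $p$. Put $e_K(z)=K^{-1/\beta}z$. Glue the sides of $E_p$ to the two adjacent horizontal edges of half-strips by $X=|x(z)|$.

\item At an endpoint $q$ of an arc, one side is vertical and the other is transverse. This is exactly the model in the proof of Lemma \ref{lem:large}, or its mirror image. Normalize $\eta=\beta\zeta+\mathrm{const}$ so that $\eta=-\log(K|x|)$ on one lift of the transverse side. Let $\Pi_q$ be the closed half-plane bounded by this lift that contains the adjacent exterior strip, and let $e_K$ be the inverse of $\eta$. It maps each compact subset of $\Pi_q$ into a set $|w|=O(1/K)$. Glue $\partial\Pi_q$ to the adjacent horizontal edge of a half-strip by $\eta=-\log X$.
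\end{enumerate}

The gluings are analytic and do not depend on $K$. After deleting the finitely many vertices we obtain a Riemann surface $Y$. Put $e_K=\mathrm{id}$ on $\Omega^*$. The maps $f_K\circ e_K$ are continuous across all the new seams, and uniformly bounded away from $\infty$. They are holomorphic on $E_p$ and $\Pi_q$, and their dilatations tend to $1$ on compact subsets of each $S$. By the compactness of bounded quasiregular maps and Lemma \ref{lem:weld}, every limit extends holomorphically to $Y\setminus\{\infty\}$.

It remains to check that $Y$ is parabolic. At a deleted vertex other than a point $q$, the logarithms of the natural parameters present $Y$ as finitely many half-strips glued cyclically by translations. Such an end is a puncture.

Each remaining end corresponds to a pair $q,q'$, where $q$ is the terminal point of an arc of $G\cap\partial\Omega$ and $q'$ is the initial point of the next arc, which may be the same arc. The end consists of the far parts of $\Pi_q$ and $\Pi_{q'}$, joined by two channels.
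\begin{itemize}
\item Where $X\to0$, the channel consists of the interior sectors at $q$ and $q'$, and the sectors of $\Omega^*$ at $q$, $q'$ and the isolated points between them. In the logarithms of the natural parameters, these are finitely many half-strips glued by translations.
\item Where $X\to\infty$, the channel consists alternately of half-strips $S$ and sectors $E_p$.
\end{itemize}
Put $\psi=|\eta|$ on the far parts of the two half-planes, and $\psi=\log X$ on the far parts of the half-strips $S$. Extend $\psi$ continuously to the sectors in both channels so that it is Lipschitz in the logarithmic coordinate and differs by $O(1)$ from the absolute value of its real part. Linear interpolation between the edges does this. Then $\psi$ is proper on the end, and its Dirichlet integral over $\{\psi<R\}$ is $O(R^2)$. So the curves crossing $\{R<\psi<2R\}$ have extremal length bounded below, for all large $R$. Summing over dyadic $R$ shows that the end is parabolic.
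\end{proof}

\section{Examples of divergent rays}\label{sec:examples}

\begin{proof}[Proof of Theorem 1]
Let $\varphi=i\,dz^2/(1-z)$. A natural parameter is $w=2e^{i\pi/4}\sqrt{1-z}$. We have $0<\arg w<\pi/2$ in $\D$, so $x>0$ and no vertical trajectory ends at $1$. For $0<s<2\pi$,
$$
w(e^{is})=2\sqrt{2\sin(s/2)}\;e^{is/4}.
$$
Thus $\alpha^+(1)=1/2$ and $\alpha^-(1)=3/2$. By Lemma \ref{lem:AB}, condition (A) holds and all other points are balanced. The only cycle with $\lambda\neq1$ is $\{1\}$, and its multiplier is $1/3$. Theorem \ref{thm:A} gives the first assertion.

For $c\,dz^2/(1-z)$, the two sides at $1$ have directions $\frac12\arg c\pm\frac\pi4$ in the natural parameter. If $c\notin i\R$, both are transverse. So the ray converges by Lemma \ref{lem:AB} and Theorems \ref{thm:A} and \ref{thm:B}.
\end{proof}

\begin{remark}
The pole is not essential. For $\varphi=i(1-z)\,dz^2$ the same computation gives $\alpha^+(1)=5/2$ and $\alpha^-(1)=3/2$. The cycle through $1$ has multiplier $5/3$, so this ray diverges as well.
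\end{remark}

\begin{proof}[Proof of Theorem 2]
Everything except the last assertion follows from Lemma \ref{lem:AB} and Theorems \ref{thm:A} and \ref{thm:B}.

Let $z$ be a M\"obius coordinate in which $\D$ is the upper half-plane and a given point $p\in\partial\D$ is $0$. Suppose that, for an integer $k\geq1$,
\begin{equation}\label{eq:jet}
w=z^{1/2}\big(1-i(-z)^k+O(z^{k+1})\big).
\end{equation}
This prescribes the Laurent coefficients of $\varphi$ of orders $-1,\dots,k-1$. Then $x(s)\sim s^{1/2}$ and $x(-s)\sim s^{k+1/2}$ as $s\to0^+$. On a small half-circle $|z|=s$, the argument of $w$ increases from nearly $0$ to slightly less than $\pi/2$. So $x>0$ near $p$, and $\{p\}$ is a cycle with multiplier $1/(2k+1)$.

Given $d$, choose distinct points $p_1,\dots,p_d\in\partial\D$. By Hermite interpolation there is a rational $\varphi$ whose only finite poles are simple poles at these points, and which satisfies (\ref{eq:jet}) at $p_j$ with $2k+1=5\cdot3^j$. The number $\gamma=\log5/\log3$ is transcendental by the Gelfond--Schneider theorem. Hence the numbers $1/(j+\gamma)$ are linearly independent over $\mathbb Q$, and $\dim\T\geq d$. Since $F$ is locally injective, $F(\T)$ contains an embedded cell of dimension $d$.
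\end{proof}

\begin{proof}[Proof of Theorem 4]
Here $\varphi=dz^2$. Polygons are covered by Theorem \ref{thm:B}. If $\partial\Omega$ is an analytic curve, then all points are balanced by Lemma \ref{lem:AB}, and Theorem \ref{thm:A} gives convergence.

At each corner of the half-disk we have $\beta=1$. The diameter has exponent $1$ and the circular side has exponent $2$. So (A) holds, and the corners are one-point cycles with multipliers $2$ and $1/2$. All other points are balanced. Therefore $\T$ is a circle and $F$ is injective.
\end{proof}

\section{From the unit disk to Fuchsian groups}\label{sec:groups}

Theorem 3 is the combination of the following two propositions.

\begin{proposition}
If $\Gamma$ is of the second kind, then some Teichm\"uller ray in $T(\Gamma)$ diverges in $\Sigma$.
\end{proposition}

\begin{proof}
Choose $p\in\partial\D$ in the ordinary set of $\Gamma$. A small disk around $p$ is disjoint from its other translates. For $q=p$, and for $q$ near $p$ with $|q|>1$, consider the Poincar\'e series
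$$
\varphi_q(z)=\sum_{\gamma\in\Gamma}\frac{\gamma'(z)^2}{\gamma(z)-q}.
$$
It is a holomorphic quadratic differential on $\D$ that is $\Gamma$-invariant and integrable on $\D/\Gamma$. The sum over $\gamma\neq\mathrm{id}$ is holomorphic near $p$ and bounded there, uniformly in $q$. So $\varphi_p$ has a simple pole at $p$. For $q\neq p$ close to $p$, the series $\varphi_q$ is holomorphic and nonzero at $p$. A linear combination of $\varphi_p$ and $\varphi_q$ therefore satisfies (\ref{eq:jet}) with $k=1$. Its ray diverges by Remark \ref{rem:local}.
\end{proof}

\begin{proposition}
There is a Fuchsian group $\Gamma$ of the first kind such that some Teichm\"uller ray in $T(\Gamma)$ diverges in $\Sigma$.
\end{proposition}

\begin{proof}
Let $\varphi$ and $f_K$ be as in Theorem 1. We puncture $\D$ so close to its boundary that the whole ray changes very little.

For a Lipschitz function $\eta$, let $\mathcal E_K(\eta)$ be the Dirichlet integral of $\eta\circ f_K^{-1}$. The contribution of $\D$ to it is
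$$
\iint(K^{-1}\eta_x^2+K\eta_y^2)\,dx\,dy .
$$
Let $b\in\partial\D\setminus Z$ and $\delta>0$. We claim that there is $\epsilon>0$ with the following property. For every $K\geq1$ there is a Lipschitz function $0\leq\eta\leq1$, supported in $|z|<2$ and equal to $1$ on $|z-b|<\epsilon$, such that $\mathcal E_K(\eta)<\delta$.

To see this, normalize $x$ to vanish on the vertical trajectory that ends at $b$. Near $b$ and $\iota(b)$, choose conformal coordinates that are equal to $x$ on $\partial\D$. Outside $\D$, take the same radial logarithmic cut-off function in both coordinates, with total Dirichlet integral less than $\delta/2$. Extend it to $\D$ so that it is constant on vertical trajectories. The contribution of $\D$ tends to $0$ as $K\to\infty$, so this function works for all $K$ larger than some $K_0$. For $K\leq K_0$ we have $\mathcal E_K\leq K_0\mathcal E_1$, and an ordinary logarithmic cut-off at $b$ works. This proves the claim.

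Fix $\delta>0$ and a dense sequence of distinct points $b_j\in\partial\D\setminus Z$. Let $\epsilon_j\leq2^{-j}$ be given by the claim for $b_j$ and $2^{-j}\delta$, with corresponding functions $\eta_{j,K}$. Put $a_j=(1-\epsilon_j/3)b_j$, and let $I_j$ be the segment from $a_j$ to $1/\bar a_j$. Let
$$
X_n=\D\setminus\{a_1,\dots,a_n\},\qquad X=\D\setminus\{a_1,a_2,\dots\}.
$$
Let $\pi_n:\D\to X_n$ and $\pi:\D\to X$ be the universal coverings that fix $0$ and have positive derivative there. Let $f_K^n$ and $f_K^\infty$ be the rays of $\pi_n^*\varphi$ and $\pi^*\varphi$. The latter is a Teichm\"uller ray in $T(\Gamma)$, where $\Gamma$ is the deck group of $\pi$.

The group $\Gamma$ is of the first kind. Otherwise $\pi(z)$ would tend to a component of $\partial X$ as $z$ tends to some arc of $\partial\D$. This component cannot be a puncture, since $\pi$ is not constant. So $\pi$ would extend across the arc by reflection. Then $X$ would contain a one-sided neighborhood of an arc of $\partial\D$, contrary to the density of the $b_j$.

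Let $s_n$ be the branch of $\pi_n^{-1}$ on $\D\setminus\bigcup_{j\leq n}I_j$ that fixes $0$. By the Schwarz lemma, $|z|\leq|s_n(z)|<1$. So $s_n$ extends by reflection to $\C\setminus\bigcup_{j\leq n}I_j$, and $|s_n(z)|\leq|z|$ for $|z|\geq1$. At infinity $s_n(z)=\kappa_nz+O(1)$, where $\kappa_n=\pi_n'(0)\in[1/2,1]$. Put
$$
u=\kappa_n^{-1}f_K^n\circ s_n-f_K .
$$
By Koebe's theorem and the maximum principle, $u$ is bounded by an absolute constant. The two terms have the same Beltrami coefficient, so $u\circ f_K^{-1}$ is holomorphic off the images of the slits. Caccioppoli's inequality with the cut-off function $1-\max_{j\leq n}\eta_{j,K}$ gives
$$
\iint_{|z|>2}|u'|^2\leq C\sum_{j\le n}\mathcal E_K(\eta_{j,K})\leq C\delta ,
$$
with an absolute constant $C$.

Normalized universal coverings depend continuously on the domain under kernel convergence (Hejhal \cite{Hej}). Hence $\pi_n\to\pi$ locally uniformly. It follows that $\kappa_n\to\kappa=\pi'(0)$, and that $s_n$ converges on $|z|>2$ to a map $s$ into the exterior of $\D$. For fixed $K$ the Beltrami coefficients of $f_K^n$ converge almost everywhere, so $f_K^n\to f_K^\infty$. Thus
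$$
\iint_{|z|>2}\big|(\kappa^{-1}f_K^\infty\circ s-f_K)'\big|^2\leq C\delta\qquad\text{for all }K .
$$
If $f_K^\infty$ converged, then any two limits $f,\tilde f$ of $f_K$ would satisfy $\iint_{|z|>2}|f'-\tilde f'|^2\leq4C\delta$. By Theorem 1 this is false when $\delta$ is small.
\end{proof}

\end{document}
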